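\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\newtheorem{defin}[lem]{{\sc Definition}}

\title{Critical points and non-supersymmetric flux vacua}
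\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flux vacua of type IIB string theory are the critical points of the Hodge
norms of integral classes in a variation of Hodge structure. For bounded
tadpole, the supersymmetric ones are known to form finitely many components. We
show that finiteness fails without supersymmetry, even at bounded energy. A
Calabi-Yau threefold with $h^{2,1}>h^{1,1}$ and a large complex structure point
of the form given by mirror symmetry has, for every value of the tadpole,
infinitely many nondegenerate local minima of bounded energy. We also prove what
holds in place of finiteness. For any polarized integral variation over a
quasi-projective variety of dimension $m$, the critical values form a
well-ordered set of order type at most $\omega^{m+1}$, and each has finite
multiplicity. The bound is sharp. Finiteness is restored by a lower bound on the
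masses or on the potential barriers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The statistical approach to the vacuum selection problem of string theory
\cite{AD,DSZ} starts from the expectation that the vacua can be counted. Douglas,
Shiffman and Zelditch \cite{DSZ} developed the statistics of the supersymmetric
vacua, which are critical points of holomorphic sections. In \cite[\S 2.2]{DSZ}
they also asked about the other vacua: how many there are, how many are
metastable, how their energies and supersymmetry breaking scales are distributed,
and whether they are protected against tunnelling. This article settles the
finiteness question underlying these problems, for the classical flux potential
with integer fluxes on the whole moduli space.

We recall the model, due to Giddings, Kachru and Polchinski \cite{GKP}. The fields
are the complex structure of a Calabi-Yau threefold $X$ and the dilaton-axion
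$\tau$. A {\it flux} is a pair $F,H\in H^3(X,\Z)$, and its {\it tadpole}
$L=\int F\wedge H$ is bounded above. Each flux defines a superpotential $W$ and a
potential $V=e^K|DW|^2$. A {\it vacuum} is a critical point of $V$. It is
{\it supersymmetric} if $DW=0$, and we call it {\it metastable} if the Hessian of
$V$ is positive definite. The K\"ahler moduli are held fixed. Details are given in
\S\ref{PB}.

The supersymmetric vacua in compact regions were counted in \cite{DSZ3}. Bakker,
Grimm, Schnell and Tsimerman \cite{BGST} proved that, for each $L$, the
supersymmetric vacua in the whole moduli space form finitely many components.
Their theorem on self-dual classes extends the finiteness theorem of Cattani,
Deligne and Kaplan \cite{CDK} for Hodge classes; see also \cite{BJLW,GM}.
Non-supersymmetric minima of $V$ were proposed as a source of positive vacuum
energy by Saltman and Silverstein \cite{SS}. They have been studied statistically
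\cite{DD}, in special models \cite{Di} and numerically \cite{KS}. To our
knowledge, no general finiteness statement about them was known, nor any infinite
series of them with bounded tadpole and energy.

The mathematical problem requires only two objects:
\begin{itemize}
\item a smooth quasi-projective complex variety $M$ of dimension $m\ge1$;
\item a polarized integral variation of Hodge structure $\HH$ over $M$, of any
weight. We write $h_z$ for the Hodge inner product on $\HH_{\R,z}$.
\end{itemize}
Let $\hcal\to M$ be the covering space of pairs $(z,G)$ with $G\in\HH_{\Z,z}$.
Working on $\hcal$ takes the monodromy identifications into account. Our object of
study is the function
\begin{equation}\label{energy}
\ecal:\hcal\to\R,\qquad \ecal(z,G)=h_z(G,G).
\end{equation}
We call its critical points {\it vacua}, and we denote the set of its critical
values by $\Sigma$. In the physical model, $V=\frac14\ecal-\frac12L$.

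\begin{maintheo}\label{T1} For every $(M,\HH)$ as above:
\begin{itemize}
\item[(i)] for each $E\in\R$, the set of vacua with $\ecal=E$ has finitely many
connected components;
\item[(ii)] $\Sigma$ is a well-ordered subset of $\R$;
\item[(iii)] the $(m+1)$-st derived set of $\Sigma$ is empty, and the order type of
$\Sigma$ is at most $\omega^{m+1}$.
\end{itemize}
For every $m$ there is a variation of geometric origin for which the order type
is exactly $\omega^{m+1}$.
\end{maintheo}

A self-dual class is an absolute minimum of $\ecal$ on its component of $\hcal$,
and $\ecal$ there equals its self-intersection. So (i) contains the finiteness of
the number of components proved in \cite{BGST}. Theorem \ref{T1} has the same form
as the theorem of J{\o}rgensen and Thurston \cite{Th}, by which the volumes of
hyperbolic $3$-manifolds are well-ordered with finite multiplicities.

The next result describes what must happen along an infinite series of vacua. We
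say that a vacuum $p$ has a {\it barrier of height} $\ep$ if the connected component
of $\{\ecal<\ecal(p)+\ep\}$ containing $p$ has relatively compact image in $M$. If
the period map is an immersion, then $M$ carries the Hodge metric, normalized as
\begin{equation}\label{hodgemetric}
|v|^2=\tr\big[(h^{-1}\partial_vh)^2\big]
\end{equation}
in a flat frame. In that case we say that $p$ has {\it mass gap} $\ep$ if all
eigenvalues of the Hessian of $\ecal$ at $p$, relative to this metric, have
absolute value at least $\ep$.

\begin{maintheo}\label{T2} Let $E,\ep>0$. Only finitely many connected components
of the set of vacua with $\ecal\le E$ contain a vacuum which has a barrier of
height $\ep$ or has mass gap $\ep$.
\end{maintheo}

Acharya and Douglas \cite[\S4.1]{AcD} suggested that vacua should be counted only
up to a minimal barrier height. Theorem \ref{T2} shows that a condition of this
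kind does give finiteness.

In the physical model, the value of $V$ is the quantity $M_{susy}^4$ of
\cite{DSZ}, the fourth power of the supersymmetry breaking scale.

\begin{maincor}\label{C3} Fix $X$ and $L_0$, and consider all flux vacua with
tadpole $L\le L_0$. The values of $V$ at these vacua form a well-ordered set of
order type at most $\omega^{h^{2,1}+2}$. Each value is attained on finitely many
components. In particular, there is $\delta=\delta(X,L_0)>0$ such that each of
these vacua is either supersymmetric or has $M_{susy}^4\ge\delta$.
\end{maincor}

One might hope that accumulation of vacua is confined to artificial examples. Our
last theorem shows that it occurs on a large class of Calabi-Yau threefolds, at
every tadpole, and among the metastable vacua. A large complex structure point of
$X$ is described by a cubic form $N$, a cone $\kcal$ and a real constant $\xi$
(Definition \ref{LCS}). Under mirror symmetry, $N$ and $\kcal$ are the volume form
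and the K\"ahler cone of the mirror of $X$, and
\begin{equation}\label{xi}
\xi=\frac{\zeta(3)\,\chi(X)}{32\pi^3}.
\end{equation}

\begin{maintheo}\label{T4} Suppose that $h^{2,1}(X)\ge2$, that $X$ has a large
complex structure point with data $(N,\kcal,\xi)$, and that either
\begin{itemize}
\item[(a)] $\xi<0$, or
\item[(b)] $\xi>0$ and $N(D)=0$ for some nonzero $D\in\overline\kcal$.
\end{itemize}
Then for every $L\in\Z$ there are $F_0,H,\beta\in H^3(X,\Z)$ and constants
$V_\infty,c_1,c_2>0$ with the following property. For all large integers $n$, the
flux $(F_0+n\beta,H)$ has tadpole $L$ and has a metastable vacuum at which
$$
V=V_\infty-\big(c_1+o(1)\big)n^{-6},\qquad \Im\tau=\big(c_2+o(1)\big)n^2 .
$$
Thus $X$ has infinitely many inequivalent metastable non-supersymmetric flux vacua
with tadpole $L$ and bounded energy.
\end{maintheo}

In these vacua the dilaton-axion and all the complex structure moduli are massive,
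and the string coupling $1/\Im\tau$ tends to zero. By \eqref{xi}, case (a) is the
case $h^{2,1}>h^{1,1}$, which includes the quintic in $\PP^4$. Case (b) holds when
$h^{2,1}<h^{1,1}$ and the mirror is fibered over a curve or a surface. An explicit
series with $L=1$ and $V_\infty=5/6$ is given in \S\ref{example}. It follows that
the tameness of the supersymmetric landscape \cite{BGST,Gr} does not extend to the
metastable vacua of bounded tadpole and energy. These form an infinite discrete
set, which is not definable in any o-minimal structure.

Like \cite{BGST}, the proofs of Theorems \ref{T1} and \ref{T2} use the reduction
theory of Bakker, Klingler and Tsimerman \cite{BKT}. The new step is to let the
flux vary continuously and to show that the critical value strictly increases
along every definable curve of vacua on which the non-constant flux coordinates
tend to infinity. The construction for Theorem \ref{T4} borrows three devices from
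the physics literature: a flux which does not enter the tadpole \cite{DGKT}, a
homogeneous quadratic superpotential with a flat ray \cite{DKMM}, and the use of
the $\zeta(3)$ term to lift flat directions \cite{MPW}. Its main point is the
existence of a stable {\it non-supersymmetric} flat ray. We obtain one from an
idempotent of a commutative algebra attached to $N$.

Several questions remain open. We do not know whether infinite metastable series
exist when $h^{2,1}=1$, when $\xi=0$, or in all cases with $\xi>0$. We do not know
the exact order type for any of the threefolds in Theorem \ref{T4}. The constant
$\delta$ is not effective, and it would be interesting to know how it decays with
$L_0$.

\section{Physical background}\label{PB}

\subsection{The flux potential: Proof of Corollary \ref{C3}}

Let $r=h^{2,1}(X)$, and let $\mcal$ be a smooth quasi-projective moduli space of
polarized complex structures on $X$ with level structure. Let $M$ be the product of
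$\mcal$ with the modular curve of level $3$, so that $m=r+1$. Let $\HH$ be the tensor
product of $H^3(X)$, modulo torsion, with $H^1$ of the elliptic curve of modulus
$\tau$. An integral class of $\HH$ is a flux $(F,H)$. We put $s=\Im\tau$ and
$G_3=F-\tau H$, so that $\ecal=\|G_3\|^2/s$. The superpotential, K\"ahler potential
and scalar potential are
\begin{equation}\label{V}
W=\int\Omega\wedge G_3,\qquad e^{-K}=2s\cdot i\!\int\Omega\wedge\bar\Omega,\qquad
V=e^KK^{i\bar j}D_iW\,\overline{D_jW},
\end{equation}
where $D_i=\partial_i+\partial_iK$ and the indices run over coordinates on $M$.

The general supergravity potential in \cite[\S2]{DSZ} has a further term
$-3e^K|W|^2$. In the model of \cite{GKP} this term is cancelled by the contribution
of the K\"ahler moduli, which leaves \eqref{V} times a power of the volume. All our
statements concern the potential \eqref{V}. In particular, the vacua of Theorem
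\ref{T4} are not claimed to be de Sitter solutions with stabilized volume. Nor do
they contradict \cite[Conjecture 1]{AcD}, which imposes bounds on the volume and
the Kaluza-Klein scale as well as on the energy.

The forms $D_a\Omega$ span $H^{2,1}$, and $D_\tau G_3=-\bar G_3/(\tau-\bar\tau)$. This
gives the standard formulas
$$
2sV=\|G_3^{3,0}\|^2+\|G_3^{1,2}\|^2,\qquad
2sL=\|G_3^{2,1}\|^2+\|G_3^{0,3}\|^2-\|G_3^{3,0}\|^2-\|G_3^{1,2}\|^2 .
$$
Hence $V=\frac14\ecal-\frac12L$ and $V\ge-L$. Since $L$ is locally constant on
$\hcal$, the functions $V$ and $\ecal$ have the same critical points. If $L\le L_0$
and $V$ is bounded, only finitely many $L$ occur, and each contributes a subset of
$\frac14\Sigma-\frac12L$. So Corollary \ref{C3} follows from Theorem \ref{T1}. The
bound on the order type follows from the vanishing of the derived set, as at the
end of \S\ref{ordertype}. \qed

\subsection{Large complex structure points}

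\begin{defin}\label{LCS} Let $\kcal\subset\R^r$ be an open convex cone and let
$\xi\in\R$. Let $N$ be a real cubic form such that, on $\kcal$, we have $N>0$ and
$\phi=-\log N$ has positive definite Hessian. We say that $X$ has a large complex
structure point with data $(N,\kcal,\xi)$ if there are an open set
$\dcal\subset\C^r$, a locally biholomorphic map $\dcal\to\mcal$ and a flat integral
symplectic basis $\alpha_0,\dots,\alpha_r,\beta^0,\dots,\beta^r$ over $\dcal$ in which
\begin{align*}
\Omega&=\alpha_0+t^a\alpha_a-(\partial_a\fcal)\beta^a-(2\fcal-t^a\partial_a\fcal)\beta^0,\\
\fcal(t)&=-N(t)+R(t)-2i\xi+\fcal_{inst}(t).
\end{align*}
Here $R$ is a real polynomial of degree at most $2$ and $\fcal_{inst}$ is
holomorphic. For each compact $Z\subset\kcal$ we require that $\dcal$ contain
$\R^r+i\lambda Z$ for all large $\lambda$, and that $\fcal_{inst}=O(e^{-c\lambda})$
there for some $c>0$.
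\end{defin}

This is the usual form of the periods. For toric hypersurfaces all of whose
deformations are polynomial, it is provided together with \eqref{xi} by the mirror
theorem for periods; see \cite{HKTY,Ir}. Our proofs use only Definition \ref{LCS}.
Writing $y=\Im t$, we have
\begin{equation}\label{Kcs}
i\!\int\Omega\wedge\bar\Omega=-4\Im\fcal+4y^a\Re\,\partial_a\fcal
=8\big(N(y)+\xi\big)+O(e^{-c\lambda})
\end{equation}
on these tubes, with a smaller $c$. By the Cauchy estimates, the derivatives of the
error are also exponentially small.

\section{Critical points of Hodge norms}

``Definable'' means definable in the o-minimal structure $\R_{an,\exp}$
\cite{DM}. We use the following facts from \cite{vdD}. Definable sets and
definable families have finite $C^1$ cell decompositions. A definable family of
nonempty sets has a definable section (definable choice). A definable function of
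one variable $t$ is $C^1$ for large $t$, its derivative is definable and eventually
of constant sign, and it has a limit in $[-\infty,\infty]$. In particular,
l'H\^opital's rule can be read in both directions: if two definable functions both
tend to infinity, or both tend to zero and are eventually nonzero, then their
quotient and the quotient of their derivatives have the same limit.

\subsection{Reduced charts}

The following proposition collects all the Hodge theory that we need. Given a flat
frame $e_1,\dots,e_d$, we write $h_{ij}=h(e_i,e_j)$ and $h_i=h_{ii}$.

\begin{prop}\label{charts} The variety $M$ is covered by finitely many sets
$\pi(S)$, where $S\subset U\subset\R^{2m}$ are definable, $U$ is open and
$\pi:U\to M$ is a local diffeomorphism. Over each $U$ there is a flat rational
frame, in which integral classes have integer coordinates, such that:
\begin{itemize}
\item[(1)] the functions $h_{ij}$ are definable on $U$;
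\item[(2)] on $S$ we have $|h_{ij}|\le C\min(h_i,h_j)$ and
$h_1\cdots h_d\le C\det(h_{ij})$;
\item[(3)] on $S$ the vector $\ell=(\log h_1,\dots,\log h_d)$ stays within bounded
distance of a linear subspace $\Lambda\subset\R^d$ with $\dim\Lambda\le m$.
\end{itemize}
\end{prop}

\begin{proof} Take a normal crossing compactification of $M$. A disc is covered by
two punctured discs, so $M$ is covered by finitely many punctured polydiscs
$(\Delta^*)^m$, and still is after they are slightly shrunk. After taking roots of
the coordinates, the local monodromies are unipotent. Lifting to the universal
covers, we see that $M$ is covered by the images of finitely many strips
$\{|x_j|\le R_0,\ y_j\ge\eta_0\}$ with $\eta_0>0$. Let $U$ be a slightly larger open
strip.

By the nilpotent orbit theorem \cite{Sch}, the Hodge filtration on $U$ has the form
$e^{\sum z_jN_j}\Psi(e^{2\pi iz})$, with the $N_j$ nilpotent and $\Psi$ holomorphic
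on the polydisc. The Hodge form is a semialgebraic function of the filtration. This
gives (1).

By \cite[Theorem 1.5 and its proof in \S4]{BKT}, there are finitely many rational
frames and a constant $C$ such that, at each point of the strip, $h$ is reduced
with respect to one of these frames, and in particular satisfies (2). We subdivide
the strip accordingly. We then divide each frame by an integer, so that integral
classes have integer coordinates.

Finally, consider a sector $y_1\ge\dots\ge y_m\ge\eta_0$ of the strip. The norm
estimates of \cite[Theorem 5.21]{CKS} and \cite{Ka} provide a splitting
$v=\sum v_\nu$, indexed by a finite subset of $\Z^m$, with
$h(v,v)\asymp\sum y^\nu|v_\nu|^2$. So each $h_i$ is comparable to the largest of
finitely many monomials $y^\nu$. We subdivide according to the order of the $y_j$
and according to which monomials are largest. On each piece, $\ell$ is a linear
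function of $(\log y_1,\dots,\log y_m)$ up to a bounded error. This gives (3).
\end{proof}

We fix one such chart until the end of \S\ref{s-mass}. By (2), the positive matrix
$\big(h_{ij}/\sqrt{h_ih_j}\big)$ has trace $d$ and determinant at least $1/C$. Hence
\begin{equation}\label{diag}
h(G,G)\asymp\sum_ih_iG_i^2\qquad(z\in S,\ G\in\R^d).
\end{equation}
We allow real fluxes, and we introduce the definable set
$$
\ccal=\{(z,G)\in S\times\R^d:\ d_z\ecal(z,G)=0\}.
$$
The vacua over $\pi(S)$ come from points of $\ccal$ with $G\in\Z^d$. For fixed $G$,
the fiber of $\ccal$ is a finite union of connected $C^1$ cells, and $\ecal$ is
constant on each. So {\it each $G$ contributes finitely many components and
finitely many critical values}. Along any $C^1$ curve in $\ccal$ we have
\begin{equation}\label{envelope}
\dot\ecal=2h(G,\dot G).
\end{equation}

\subsection{A monotonicity lemma}

For $J\subset\{1,\dots,d\}$ we write $G_J=\sum_{j\in J}G_je_j$.

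\begin{lem}\label{mono} Let $(z(t),G(t))$ be a definable curve in $S\times\R^d$,
defined for large $t$, and suppose that $J=\{j:|G_j(t)|\to\infty\}$ is nonempty.
There is $c>0$ such that, for large $t$,
$$
h(G,\dot G_J)\ \ge\ c\sum_{j\in J}h_jG_j\dot G_j ,
$$
and every term of the sum is positive.
\end{lem}

\begin{proof} For $j\in J$, the function $G_j^2$ is definable and tends to infinity,
so $G_j\dot G_j>0$ eventually. Let $Q$ denote the sum on the right. The left side is
the sum of the terms $h_{ij}G_i\dot G_j$ over all $i$ and all $j\in J$. We sort
these terms by the limit of $|G_i/G_j|$.

If the limit is $0$, then by (2)
$$|h_{ij}G_i\dot G_j|\le Ch_j|G_i\dot G_j|=o(h_jG_j\dot G_j)=o(Q).$$
If the limit is $\infty$, then $i\in J$ and $\dot G_j=o(\dot G_i)$ by l'H\^opital's
rule. So
$$|h_{ij}G_i\dot G_j|\le Ch_i|G_i\dot G_j|=o(h_iG_i\dot G_i)=o(Q).$$

The remaining pairs $(i,j)$ form an equivalence relation on $J$. Let $A$ be an
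equivalence class. By l'H\^opital's rule there is a positive function $\rho$ with
$\dot G_j=(1+o(1))\rho\,G_j$ for all $j\in A$. Using $|h_{ij}|\le\sqrt{h_ih_j}$ and
\eqref{diag}, we obtain
$$
\sum_{i,j\in A}h_{ij}G_i\dot G_j
=\rho\Big[h(G_A,G_A)+o\Big(\sum_{j\in A}h_jG_j^2\Big)\Big]
\ge c'\sum_{j\in A}h_jG_j\dot G_j .
$$
Summing over the classes gives $h(G,\dot G_J)\ge(c'-o(1))Q$.
\end{proof}

The next lemma passes from sequences of integer fluxes to curves of real fluxes.

\begin{lem}\label{curve} Let $\ccal_*\subset\ccal$ be definable. Suppose that
$(z_n,G_n)\in\ccal_*$, that the $G_n\in\Z^d$ are distinct, and that
$\ecal(z_n,G_n)\to E<\infty$. Then there are a nonempty set $J$ and a definable
curve in $\ccal_*$ along which:
\begin{itemize}
\item $G_i$ is constant for $i\notin J$;
\item $|G_j|\to\infty$ and $h_jG_j^2\to0$ for $j\in J$;
\item $\ecal$ increases strictly to $E$.
\end{itemize}
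\end{lem}

\begin{proof} Since the $G_n$ are distinct integer vectors, we may pass to a
subsequence on which the coordinates in a nonempty set $J$ tend to $\pm\infty$ and
the other coordinates are constants $a_i$. Then for each $t>0$ the set
$$
\{(z,G)\in\ccal_*:\ G_i=a_i\ (i\notin J),\ \ |G_j|>t\ (j\in J),\ \ |\ecal-E|<1/t\}
$$
is nonempty. Definable choice gives a curve, on which $\dot G=\dot G_J$. By
\eqref{envelope} and Lemma \ref{mono}, for large $t$ and each $j\in J$,
$$
\dot\ecal\ \ge\ 2c\,h_jG_j^2\,\frac d{dt}\log|G_j|\ >0 .
$$
The left side is integrable, while $\log|G_j|\to\infty$. So the limit of
$h_jG_j^2$, which exists, is zero.
\end{proof}

\section{The set of critical values: Proof of Theorem \ref{T1}}

\subsection{Finite multiplicity and well-ordering}

Suppose that (i) fails for some $E$, or that $\Sigma$ contains a sequence
decreasing strictly to some $E$. There are finitely many charts, and each $G$
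contributes finitely many components and values. So in one chart there are points
$(z_n,G_n)\in\ccal$ with distinct integer $G_n$, with $\ecal(z_n,G_n)\ge E$ and
with $\ecal(z_n,G_n)\to E$. Apply Lemma \ref{curve} to
$\ccal_*=\ccal\cap\{\ecal\ge E\}$. We obtain a curve on which $\ecal\ge E$ and
$\ecal$ increases strictly to $E$, which is absurd. This proves (i) and (ii).

\subsection{The order type}\label{ordertype}

We first show that a limit of critical values is determined, up to finitely many
possibilities, by the flux coordinates in those directions whose norms do not tend
to zero.

\begin{lem}\label{limits} Let $J\subset I\subset\{1,\dots,d\}$ and
$a\in\R^{I^c}$. Let $B(I,J,a)$ be the set of $E\in\R$ for which there is
$b\in\R^{I\setminus J}$ with the following property: for every $\ep>0$, some
$(z,G)\in\ccal$ satisfies
\begin{equation}\label{approx}
\begin{gathered}
G_{I^c}=a,\qquad G_{I\setminus J}=b,\qquad |\ecal-E|<\ep,\\
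|G_j|>1/\ep\quad(j\in J),\qquad h_i<\ep\quad(i\in I).
\end{gathered}
\end{equation}
Then $B(I,J,a)$ is finite.
\end{lem}

\begin{proof} The set is definable, so if it is infinite it contains an interval.
Choose $b=b(E)$ definably there, and choose an interior point $E_0$ near which $b$
is $C^1$. For large $t$, choose $(z(t),G(t))$ definably so that \eqref{approx} holds
with $E=E_0+1/t$, $b=b(E)$ and $\ep=t^{-2}$. Then $\ecal-E_0\sim1/t$, so
$\dot\ecal\sim-t^{-2}$ by l'H\^opital's rule. On the other hand,
$$
\dot\ecal=2h(G,\dot G_J)+2h(G,\dot G_{I\setminus J}).
$$
The first term is nonnegative by Lemma \ref{mono}. The second has absolute value
at most $2\sqrt\ecal\sum_{i\in I\setminus J}\sqrt{h_i}\,|\dot G_i|=O(t^{-3})$. This is
a contradiction.
\end{proof}

Let $\tcal$ be the closure of the set of all triples $(\ell(z),G,\ecal(z,G))$, with
$(z,G)\in\ccal$ and $G\in\Z^d$, in the space
$$[-\infty,\infty]^d\times(\Z\cup\{\infty\})^d\times\R .$$
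The first two factors are compact. So the projection $\Sigma_S$ of $\tcal$ to $\R$ is
closed, and it contains the critical values coming from our chart. For
$p=(\ell,G,E)\in\tcal$ we put
$$
I(p)=\{i:\ell_i=-\infty\},\qquad A(p)=\{i:\ell_i\in\R\},\qquad J(p)=\{j:G_j=\infty\}.
$$
By \eqref{diag} we have $J(p)\subset I(p)$. Along a sequence approximating $p$, the
finite coordinates of $G$ are eventually constant. Therefore
\begin{equation}\label{inB}
E\in B\big(I(p),J(p),G_{I(p)^c}\big).
\end{equation}
We define the {\it depth} of $p$ by
$$
\operatorname{dp}(p)=\dim\{v\in\Lambda:\ v_i=0\text{ for all }i\in A(p)\}\ \le m .
$$

\begin{lem}\label{depth} Suppose that $p_n\to p$ in $\tcal$, and that the last
coordinates satisfy $E_n\ne E$. Then
$\operatorname{dp}(p_n)<\operatorname{dp}(p)$ for large $n$.
\end{lem}

\begin{proof} For large $n$ we have $A(p_n)\supset A(p)$. Suppose that equality
holds for infinitely many $n$. For such $n$, if they are large, $I(p_n)=I(p)$ and
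the flux coordinates outside $I(p)$ agree with those of $p$. By \eqref{inB} and
Lemma \ref{limits}, these $E_n$ lie in a finite set. This contradicts $E_n\to E$,
$E_n\ne E$.

So for large $n$ there is $i\in A(p_n)\setminus A(p)$, and
$\operatorname{dp}(p_n)\le\operatorname{dp}(p)$. If the depths were equal, the
coordinate $v_i$ on $\Lambda$ would be a linear combination of the $v_j$ with
$j\in A(p)$. By Proposition \ref{charts}(3) we would then have
$|\ell_i|\le C\big(1+\sum_{j\in A(p)}|\ell_j|\big)$ on $S$. Passing to the limit gives
$i\in A(p)$, a contradiction.
\end{proof}

We claim that every point $E$ of the $k$-th derived set $\Sigma_S^{(k)}$ is the last
coordinate of a point of $\tcal$ of depth at least $k$. This is clear for $k=0$. If
$E\in\Sigma_S^{(k+1)}$, take $E_n\to E$ in $\Sigma_S^{(k)}\setminus\{E\}$, and lift
$E_n$ to $p_n$ of depth at least $k$. A subsequence of $p_n$ converges, and by Lemma
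\ref{depth} its limit has depth at least $k+1$. This proves the claim. Hence
$\Sigma_S^{(m+1)}=\emptyset$. Derived sets commute with finite unions, so
$\Sigma^{(m+1)}=\emptyset$.

The closure of a well-ordered subset of $\R$ is well-ordered, and it is homeomorphic
to its order type. An ordinal greater than $\omega^{m+1}$ contains $\omega^{m+1}$ as a
point of its $(m+1)$-st derived set. This proves (iii).

\subsection{Sharpness}

Let $Y_\lambda$ be the Legendre elliptic curve. Over $\C\setminus\{0,1,2\}$ consider
$$\HH_1=\big(H^1(Y_\lambda)\otimes H^1(Y_{\lambda/2})\big)^{\oplus2}.$$
Near $\lambda=0$, let $\tau=x+iy$ and $\tau'$ be the moduli of the two curves. Since
$\lambda=16e^{\pi i\tau}+O(e^{-2\pi y})$, we have
$\Im\tau'=y+c+O(e^{-\pi y})$ with $c=\pi^{-1}\log2$. In a suitable basis, the class
$(a,b)\in H^1(Y_\lambda,\Z)$ has squared norm $|a\tau+b|^2/y$. For
$G_n=\big((1,n)\otimes(0,1),\ (1,-n)\otimes(0,1)\big)$ we therefore have
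$$
\ecal=\frac{2(x^2+y^2+n^2)}{y\,\big(y+c+O(e^{-\pi y})\big)} .
$$
Put $x=nx'$ and $y=n^2y'$. Then $n^2(\frac12\ecal-1)$ converges locally uniformly to
$(x'^2+1)/y'^2-c/y'$. This function has a strict minimum, equal to $-c^2/4$, at
$(0,2/c)$. So there are critical values $2-(\frac12c^2+o(1))n^{-2}$, which accumulate
at $2$.

Now take the external direct sum of $m$ copies of $\HH_1$ over the product of the
bases. Critical values add, so $2m\in\Sigma^{(m)}$. Multiplying the flux by an integer
$k$ multiplies critical values by $k^2$, so $\Sigma^{(m)}$ is infinite. Thus
$\overline\Sigma$ has order type at least $\omega^{m+1}$. So does its set of isolated
points, which is contained in $\Sigma$. This completes the proof of Theorem
\ref{T1}. \qed

\section{Masses and barriers: Proof of Theorem \ref{T2}}\label{s-mass}

If the theorem fails, then one chart contains vacua with $\ecal\le E$ and with
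infinitely many distinct integer fluxes, all having a barrier of height $\ep$ or all
having mass gap $\ep$. We may assume that their energies converge to some
$E_\infty$.

\subsection{Barriers}

Let $\ccal_*$ be the set of $(z,G)\in\ccal$ such that $\min_ih_i$ has a positive lower
bound on the connected component of
$$\{w\in S:\ \ecal(w,G)<\ecal(z,G)+\ep\}$$
containing $z$. By cell decomposition, connected components in a definable family
are uniformly definable, so $\ccal_*$ is definable. Over a compact subset of $M$, the
norms of nonzero integral classes are bounded below, and a fixed multiple of each
$e_i$ is integral. Hence a vacuum with a barrier of height $\ep$ lies in $\ccal_*$.

Take the curve in $\ccal_*$ given by Lemma \ref{curve}. For $j\in J$, the function
$|G_j|$ is eventually increasing. So for $t\ge t_0$, with $t_0$ large,
$$
\|G(t_0)\|_{z(t)}\le\|G(t)\|_{z(t)}+2\sum_{j\in J}\sqrt{h_j(z(t))}\,|G_j(t)| .
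$$
The right side tends to $\sqrt{E_\infty}$ as $t\to\infty$. For $t_0$ large enough it
follows that
$$\ecal(z(t),G(t_0))<\ecal(z(t_0),G(t_0))+\ep\qquad\text{for all }t\ge t_0 .$$
But $h_j\to0$ along the path $z(t)$. So $(z(t_0),G(t_0))\notin\ccal_*$, a
contradiction.

\subsection{Masses}

Now let $\ccal_*$ be the definable set of points of $\ccal$ with mass gap $\ep$, and
again take the curve of Lemma \ref{curve}. By \eqref{hodgemetric},
\begin{equation}\label{lip}
|(\partial_vh)(G,G')|\le|v|\,\|G\|\,\|G'\| .
\end{equation}
Differentiating the critical point equation along the curve gives
$\Hess\ecal(\dot z,v)=-2(\partial_vh)(G,\dot G)$ for all $v$. Hence
$\ep|\dot z|\le2\sqrt{E}\,\|\dot G\|$. Choose $j\in J$ for which $u=\log|G_j|$
eventually has the largest derivative. Then
$$
\|\dot G\|\le\dot u\sum_{i\in J}\sqrt{h_i}\,|G_i|=o(\dot u),
$$
and so $|\dot z|=o(\dot u)$. By \eqref{lip}, $|\frac d{dt}\log h_j|\le|\dot z|$. Since
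$u\to\infty$, integration gives $\log h_j=o(u)$. This contradicts
$h_je^{2u}\to0$. \qed

\section{Infinite series of vacua at large complex structure}

We now assume the setting of Definition \ref{LCS}. At a point $y\in\kcal$ we use the
inner product $\langle\,,\rangle=\phi''$, and we write $k^\sharp$ for the vector dual
to a covector $k$. We put $\tr v=-\phi'(v)$. By homogeneity,
\begin{equation}\label{trace}
\tr v=\langle y,v\rangle,\qquad\tr y=3,\qquad
N''(v,w)=N\,\big(\tr v\,\tr w-\langle v,w\rangle\big).
\end{equation}
To a vector $f\in\R^r$ and a covector $k$ we attach a function on $\kcal$ and a real
quadratic form in $r+1$ variables:
$$
\Phi(y)=|f-k^\sharp|_y^2=|f|_y^2+|k|_y^2-2k(f),\qquad
P(t,\tau)=-\partial_fN(t)-\tau\,k(t).
$$

\begin{defin}\label{adm} The pair $(f,k)$ is admissible if $\Phi$ has a critical
point $y\in\kcal$, with positive definite Hessian, at which
$\xi\big[(\tr f)^2-k(y)^2\big]<0$.
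\end{defin}

\begin{prop}\label{filling} Let $(f,k)$ be an integral admissible pair with $P$
nondegenerate. Then the fluxes $F=f^a\alpha_a+n\beta^0$, $H=k_a\beta^a$ satisfy the
conclusion of Theorem \ref{T4}, with $L=k(f)$ and $V_\infty=\frac14\Phi(y)$.
\end{prop}

\subsection{Rescaling}

The tadpole of these fluxes is $k(f)$, and
$W=\partial_f\fcal+n-\tau k(t)$. Put $T=(t,\tau)=x+iu$, where $u=(y,s)$. Up to
exponentially small terms, $W$ is the sum of $P(T)+n$ and a real affine function
independent of $n$. Since $P$ is nondegenerate, a fixed real translation of $T$
brings this to the form $P(T)+\nu$, where $\nu-n$ is a real constant. The
translation does not affect \eqref{Kcs}.

Let $U(T;\mu,\eta)$ be the potential \eqref{V} of the model
$$
W=P(T)+\mu,\qquad e^{-K}=16s\big(N(y)+\eta\big).
$$
The potential is unchanged when $W$ is divided by $\lambda^2$ and $e^{-K}$ by
$\lambda^4$. We take $\lambda=\nu^2$ and $\ep=\nu^{-3}$, and we obtain
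\begin{equation}\label{rescaled}
V(\lambda T)=U(T;\ep,\xi\ep^2)+O(e^{-c\lambda})
\end{equation}
on compact sets of $T$, together with all derivatives.

\subsection{The model potential}

First let $\eta=0$. Let $K'$ and $K''$ denote derivatives in $u$. Put $\kappa=-K'$,
and write $Px=P(x,\cdot)$ for the polarization of $P$. Then
$(K_{i\bar j})=\frac14K''$ and
$$
DW=\big[2Px-P(x,u)\kappa\big]+i\big[2Pu-\tfrac12P(u)\kappa+\tfrac12(P(x)+\mu)\kappa\big].
$$
In the metric $K''$, the covector $\kappa$ is dual to $u$, and $|\kappa|^2=4$. So the
real part has squared norm $4|Px|^2$, and $2Pu-\frac12P(u)\kappa$ is orthogonal to
$\kappa$. Hence
\begin{equation}\label{axions}
U(x+iu;\mu,0)=U(iu;0,0)+\frac{4|Px|^2+(P(x)+\mu)^2}{4sN}.
\end{equation}

Next let $x=0$ and $\mu=0$, with $\eta$ small. Then $W=p+q$, where
$$p=\partial_fN(y)=N\tr f,\qquad q=s\,k(y).$$
The potential is $e^K$ times the squared norm, in the metric $K''$, of the covector
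$2\,d(p+q)+(p+q)K'$. Put $\theta=N/(N+\eta)$, so that $e^K=\theta/(16sN)$. In the
$y$ variables,
$$K'=-\theta\tr,\qquad K''=\theta\langle\,,\rangle-\theta(1-\theta)\tr\otimes\tr .$$
We evaluate the covector on three mutually orthogonal pieces: the vector
$s\partial_s$, which has norm $1$; the vector $y$, which has squared norm
$\theta(9\theta-6)$; and the space $y^\perp$, on which $dp=-N\langle f,\cdot\rangle$ by
\eqref{trace}. This gives
$$
16sN\,U(iu;0,\eta)=\theta(p-q)^2+\frac{\big(4p+2q-3\theta(p+q)\big)^2}{9\theta-6}
+4\big|(Nf-sk^\sharp)^\perp\big|^2 .
$$
At $\theta=1$, the first two terms add up to $\frac43(p-q)^2$, and their
$\theta$-derivative is $-2(p^2-q^2)$. Since $\tr(Nf-sk^\sharp)=p-q$ and
$\partial_\eta\theta=-1/N$ at $\eta=0$, we conclude that
\begin{equation}\label{saxions}
U(iu;0,0)=\frac{|Nf-sk^\sharp|^2}{4sN},\qquad
\partial_\eta U(iu;0,0)=\frac{p^2-q^2}{8sN^2}.
\end{equation}

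\subsection{Proof of Proposition \ref{filling}}

The function $U_0=U(\cdot\,;0,0)$ is homogeneous of degree $0$. On the hypersurface
$s=N(y)$ of $\{x=0\}$, which is transverse to the rays, it equals $\frac14\Phi$. Let $y$
be the point in Definition \ref{adm}, and put $u_0=(y,N(y))$. Then $U_0$ is constant,
equal to $V_\infty$, on the ray $\{i\sigma u_0:\sigma>0\}$. By \eqref{axions} and the
nondegeneracy of $P$, this ray is critical and the normal Hessian is positive
definite. We have $V_\infty>0$, because $\tr f\ne k(y)$.

By \eqref{rescaled},
$$V(\lambda T)=U_0+\ep U_1+\ep^2U_2+O(\ep^3)$$
with all derivatives. Here $U_1=P(x)/(2sN)$, which vanishes to second order on the
ray. By \eqref{axions} and \eqref{saxions}, on the ray we have
$$
U_2=\frac1{4sN}+\frac{\xi(p^2-q^2)}{8sN^2}=a_4\sigma^{-4}-a_3\sigma^{-3}.
$$
Here $a_4>0$. At $u_0$ we have $p^2-q^2=N^2[(\tr f)^2-k(y)^2]$, so $a_3>0$ by
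admissibility. This function of $\sigma$ has a nondegenerate minimum at
$\sigma_*=4a_4/3a_3$, with value $-c_1:=-a_3/(4\sigma_*^3)$.

Take linear coordinates $(\sigma,\zeta)$ in which the ray is $\zeta=0$, and substitute
$\zeta=\ep\zeta'$. As $n\to\infty$,
$$
\ep^{-2}(V-V_\infty)\ \longrightarrow\
\tfrac12\,\partial_\zeta^2U_0(\sigma,0)(\zeta',\zeta')+a_4\sigma^{-4}-a_3\sigma^{-3}
$$
in $C^2$ on compact sets. The limit has a critical point with positive definite
Hessian at $(\sigma_*,0)$. So for large $n$, $V$ has such a critical point, and these
points converge to $(\sigma_*,0)$ in the new coordinates. At them,
$V=V_\infty-(c_1+o(1))\ep^2$ and $\Im\tau\sim\lambda\sigma_*N(y)$. Since $\nu\sim n$, these
are the asserted asymptotics. The energies take infinitely many values, so
infinitely many of the vacua are inequivalent. \qed

\section{Existence of admissible fluxes: Proof of Theorem \ref{T4}}

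\subsection{The algebra of a cubic form}

Fix $y\in\kcal$. We define a commutative product on $\R^r$, not associative in
general, by
$$\langle v\circ w,w'\rangle=-\tfrac12\phi'''(v,w,w').$$
By homogeneity, $y$ is its unit. Multiplication by any vector is self-adjoint. Put
$t_1=\tr v$, $t_2=|v|^2$ and $t_3=\langle v\circ v,v\rangle$. Differentiating the cubic
$N=e^{-\phi}$ three and four times in the direction $v$ gives
\begin{equation}\label{newton}
\frac{6N(v)}{N(y)}=t_1^3-3t_1t_2+2t_3,\qquad
\phi''''(v,v,v,v)=8t_1t_3+3t_2^2-6t_1^2t_2+t_1^4 .
\end{equation}

Let $A,B$ be unit vectors with $A\circ B=0$, and put $a=\tr A$, $b=\tr B$. Then
$\langle A,B\rangle=\tr(A\circ B)=0$. We choose
\begin{equation}\label{fk}
f=A+B,\qquad k^\sharp=A-B\quad\text{at }y .
\end{equation}
This choice gives
\begin{equation}\label{null}
k(f)=0,\qquad(\tr f)^2-k(y)^2=4ab .
\end{equation}
We differentiate $\Phi=\phi''(f,f)+(\phi'')^{-1}(k,k)$, with $f$ and $k$ fixed. At $y$
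we find
\begin{align}
\Phi'(v)&=-2\langle v,\,f\circ f-k^\sharp\circ k^\sharp\rangle=-8\langle v,A\circ B\rangle=0,\notag\\
\tfrac18\Phi''(v,v)&=|v\circ(A-B)|^2+\tfrac12\phi''''(v,v,A,B).\label{second}
\end{align}
Polarizing \eqref{newton} and using $A\circ B=0$, we obtain
\begin{equation}\label{polar}
\begin{split}
\tfrac12\phi''''(v,v,A,B)={}&a\langle v,B\circ v\rangle+b\langle v,A\circ v\rangle
+\langle v,A\rangle\langle v,B\rangle\\
&-t_1\big(a\langle v,B\rangle+b\langle v,A\rangle\big)+\tfrac12ab\,(t_1^2-t_2).
\end{split}
\end{equation}

For an idempotent $e$ we have $\tr e=|e|^2$. The next lemma shows that, when $A$ and
$B$ come from an idempotent, stability in all $r$ directions reduces to a single
inequality.

\begin{lem}\label{hessian} Let $e\ne0,y$ be an idempotent, and let $e'=y-e$. Choose
real numbers $a,b$, of any signs, with $a^2=\tr e'$ and $b^2=\tr e$. Put $A=e'/a$,
$B=e/b$ and $c=ab$. If $1+2c-c^3>0$, then $\Phi''$ is positive definite at $y$.
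\end{lem}

\begin{proof} The vectors $A,B$ are unit vectors with traces $a,b$, and $A\circ B=0$.
Also $a^2+b^2=3$ and $aA+bB=y$. Multiplication by $A$ and by $B$ preserves the plane
spanned by $e$ and $e'$, and hence also its orthogonal complement. By
\eqref{second}--\eqref{polar}, these two spaces are orthogonal for $\Phi''$.

For $v=v_1e'+v_2e$ in the plane, we have $t_1=a^2v_1+b^2v_2$ and
$t_2=a^2v_1^2+b^2v_2^2$. Substitution gives
$$
\tfrac18\Phi''(v,v)=v_1^2+v_2^2+\tfrac12c(2-c^2)(v_1-v_2)^2 .
$$
This form has eigenvalues $1$ and $1+2c-c^3$.

On the complement, the two multiplications are simultaneously diagonalizable,
because $aA+bB$ is the unit, and they diagonalize $\Phi''$. Let $v$ be a common unit
eigenvector with eigenvalues $\lambda_A,\lambda_B$, so that
$a\lambda_A+b\lambda_B=1$. Then
$a\lambda_B+b\lambda_A=1-(a-b)(\lambda_A-\lambda_B)$, and so
\begin{align*}
\tfrac18\Phi''(v,v)&=(\lambda_A-\lambda_B)^2+a\lambda_B+b\lambda_A-\tfrac12ab\\
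&=\Big(\lambda_A-\lambda_B-\frac{a-b}2\Big)^2+1-\frac{a^2+b^2}4\ \ge\ \frac14 .\qedhere
\end{align*}
\end{proof}

Such idempotents exist whenever $r\ge2$. Let $\gamma=\gamma(y)$ be the maximum of
$t_3$ on the unit sphere of $y^\perp$, attained at $w$. By the Lagrange condition,
$w\circ w=\frac13y+\gamma w$. So $y$ and $w$ span a subalgebra isomorphic to
$\R[x]/(x^2-\gamma x-\frac13)\cong\R\oplus\R$. Let $e,e'$ be its two nontrivial
idempotents. Then $w=x_1e+x_2e'$, where $x_1,x_2$ are the roots of the quadratic.
Solving $\tr w=0$ and $\tr e+\tr e'=3$, we find
\begin{equation}\label{csquare}
c^2=\tr e\,\tr e'=\frac{-9x_1x_2}{(x_1-x_2)^2}=\frac9{3\gamma^2+4}\le\frac94 .
\end{equation}

\subsection{Admissible pairs with zero tadpole}

\begin{lem}\label{real} Under the hypotheses of Theorem \ref{T4}, there is a real
admissible pair with $k(f)=0$.
\end{lem}

\begin{proof} By \eqref{null}, it suffices to find $y\in\kcal$ and unit vectors $A,B$
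with $A\circ B=0$, $\Phi''>0$ and $\xi ab<0$.

In case (a), take any $y$, take the idempotent constructed above, and choose $c>0$.
By \eqref{csquare}, $c\le\frac32$. Hence $1+2c-c^3\ge\frac58$, and Lemma
\ref{hessian} applies.

In case (b) we need $c<0$. If $\gamma$ is unbounded on $\kcal$, then by
\eqref{csquare} we can make $|c|$ small, and Lemma \ref{hessian} applies again. So we
assume that $\gamma$ is bounded, and we pass to a limit at $D$.

Write $N(\cdot,\cdot,\cdot)$ for the polarization of $N$. By \eqref{trace}, the form
$N(y,\cdot,\cdot)$ has signature $(1,r-1)$ for $y\in\kcal$. So it has at most one
positive eigenvalue for $y\in\overline\kcal$. Fix $y_0\in\kcal$, and put
$y_\ep=D+\ep y_0\in\kcal$ for $\ep>0$. The polynomial $N(y_\ep)$ vanishes at $\ep=0$
to order $1$ or $2$. Indeed, order $3$ would make $D$ isotropic and orthogonal to
$y_0$ for the form $N(y_0,\cdot,\cdot)$, which forces $D=0$. Put $e_\ep=\ep y_0$ if the
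order is $1$, and $e_\ep=D$ if the order is $2$. In both cases
$e_\ep\in\overline\kcal$, and
\begin{equation}\label{linear}
N(y_\ep+\sigma e_\ep)/N(y_\ep)\ \longrightarrow\ 1+\sigma\qquad(\ep\to0)
\end{equation}
as polynomials in $\sigma$. In particular, $\tr e_\ep\to1$ and $|e_\ep|\to1$ at $y_\ep$.

Identify the inner product spaces at the points $y_\ep$ isometrically with one fixed
Euclidean space, in such a way that $y_\ep$ becomes a fixed vector $\mathbf 1$. Since
$\gamma$ is bounded, the products $\circ$ are bounded. By \eqref{newton}, so are the
cubics $N/N(y_\ep)$. Along a sequence $\ep\to0$, these cubics converge to a cubic
$N_*$, the products converge to the product of $N_*$ at $\mathbf1$, and
$e_\ep\to e$.

The form $N_*(e,\cdot,\cdot)$ has at most one positive eigenvalue. By \eqref{linear},
$\mathbf1$ is positive for this form, and $e$ is isotropic and orthogonal to
$\mathbf1$. The form is negative semidefinite on the vectors orthogonal to
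$\mathbf1$ for it, so $e$ lies in its kernel. Thus $\partial_e^2N_*\equiv0$. For
$\phi_*=-\log N_*$ this says that $\phi_*''(e,e)\equiv\phi_*'(e)^2$. Differentiating
once more at $\mathbf1$ gives $e\circ e=e$, and $\tr e=1$. So Lemma \ref{hessian}
applies to $N_*$ with
$$A=(\mathbf1-e)/\sqrt2,\qquad B=-e,\qquad c=-\sqrt2,\qquad 1+2c-c^3=1 .$$

It remains to return to $y_\ep$. Let $v$ be orthogonal to $\mathbf1$ and $e$ in the
Euclidean metric. By \eqref{trace}, $N_*(e,\mathbf1,v)=0$, and hence
$N_*(e,v,v)\le0$. By \eqref{newton}, this says that
$\langle e\circ v,v\rangle\le\frac12|v|^2$. So $0$ is a simple eigenvalue of
multiplication by $A$, with eigenvector $B$. For the product at $y_\ep$, multiplication
by $A$ therefore has an eigenvalue $\lambda_\ep\to0$ with a unit eigenvector
$B_\ep\to B$. Let $A_\ep$ be the normalization of $A-\lambda_\ep\mathbf1$. Then
$A_\ep\circ B_\ep=0$ at $y_\ep$. The traces and the Hessians \eqref{second} of these
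pairs converge to those of $(A,B)$. So $(A_\ep,B_\ep)$ has the required properties
for small $\ep$.
\end{proof}

\subsection{Completion of the proof}

Call $(f,k)$ {\it good} if it is admissible and $P$ is nondegenerate. Both conditions
are open. The form $P$ is nondegenerate exactly when $k\ne0$ and the restriction of
$N(f,\cdot,\cdot)$ to $\ker k$ is nondegenerate.

Good pairs remain good under $(f,k)\mapsto(\rho_1f,\rho_2k)$ with $\rho_1,\rho_2>0$.
Indeed, replace $y$ by $\sqrt{\rho_1/\rho_2}\,y$. Then $\Phi$ is multiplied by
$\rho_1\rho_2$, while $\tr f$ and $k(y)$ are both multiplied by $\sqrt{\rho_1\rho_2}$.

Since $r\ge2$, the quadric $\{k(f)=0\}\setminus\{0\}$ is a connected analytic manifold.
The polynomial $\det P$ does not vanish identically on it. To see this, take
$f\in\kcal$ and $k\neq0$ with $k(f)=0$. Then $\ker k$ contains the positive vector $f$
of the Lorentzian form $N(f,\cdot,\cdot)$, so the restriction is nondegenerate. By
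Lemma \ref{real}, the good pairs therefore form a nonempty open subset of the
quadric.

Rational points are dense in the quadric. After rescaling, we obtain an integral
good pair $(f_1,k)$ with $k(f_1)=0$ and $k$ primitive. Given $L$, choose
$f_2\in\Z^r$ with $k(f_2)=L$. For a large integer $j$, the pair $(f_1+f_2/j,k)$ is
good, and hence so is $(jf_1+f_2,k)$. This last pair is integral, and
$k(jf_1+f_2)=L$. Proposition \ref{filling} now gives Theorem \ref{T4}. \qed

\subsection{An explicit series with tadpole one}\label{example}

Let $X$ be the mirror of the hypersurface of bidegree $(2,4)$ in
$\PP^1\times\PP^3$. Here $r=2$ and $\chi(X)=168$, so $\xi>0$. The cone $\kcal$ is the
positive quadrant, and
$$N=2y_1y_2^2+\tfrac13y_2^3=2wy_2^2,\qquad w=y_1+\tfrac16y_2 .$$
Take $f=(-1,1)$ and $k(y)=y_1+2y_2$, so that $L=k(f)=1$. In the coordinates
$(w,y_2)$ we have $f=(-\frac56,1)$ and $k(y)=w+\frac{11}6y_2$. Hence
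$$
\Phi=\frac{25}{36w^2}+w^2+\frac2{y_2^2}+\frac{121}{72}y_2^2-2 .
$$
This function has a nondegenerate minimum, with value $\frac{10}3$, at the point
$w^2=\frac56$, $y_2^2=\frac{12}{11}$ of $\kcal$. At that point
$$
\tr f=\sqrt{11/3}-\sqrt{5/6},\qquad k(y)=\sqrt{11/3}+\sqrt{5/6},
$$
so the pair is admissible. On the generator $(w,y_2)=(-11,6)$ of $\ker k$ we have
$\partial_fN=-324\ne0$, so $P$ is nondegenerate. By Proposition \ref{filling}, the
fluxes
$$F=-\alpha_1+\alpha_2+n\beta^0,\qquad H=\beta^1+2\beta^2$$
have metastable vacua for all large $n$. Their energies tend to $\frac56$ from below.

\end{document}
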